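\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assume}{Assumption}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\title{Hole-Free 4-Map Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hole-free 4-map divides the sphere into nations, at most four of
which meet at a point, and its graph records which nations touch.
Chen, Grigni, and Papadimitriou recognized such graphs in $O(n^3)$ time
by a long case analysis. We give a short, self-contained proof of
their theorem, with an algorithm that runs in $O(n^2)$ time. The
algorithm splits the graph at small cuts, applies one local rule, and
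makes one guess in each remaining piece. A count with Euler's formula
shows that one guess is enough.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Definition}

Imagine that a globe has been lost, and all that survives is a table
of which nations touch. You find four nations in the table that all
touch one another. Do they meet at a single point, like Utah, Colorado,
New Mexico, and Arizona? If so, in what order? Or do three of them
surround the fourth? To redraw the globe you must answer all such
questions consistently, and some may have more than one correct answer.

\begin{definition}
Let $G$ be a simple graph, some of whose edges may be \emph{marked}.
An \emph{atlas} of $G$, or hole-free 4-map, assigns to each vertex a
closed topological disc in the sphere, its \emph{nation}, so that:
\begin{enumerate}
\item the nations have disjoint interiors and cover the sphere, and no
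point lies in five of them;
\item two nations meet exactly when their vertices are adjacent;
\item the two nations of a marked edge share an arc.
\end{enumerate}
The atlas is \emph{well-formed} if any two adjacent nations meet in a
single point or a single arc.
\end{definition}

An unmarked graph with an atlas is a \emph{hole-free 4-map graph}.
These notions are due to Chen, Grigni, and Papadimitriou~\cite{CGP99}.

\subsection{Examples}

Two examples show the plan of the algorithm. First, take two squares
that touch diagonally in the middle of a chessboard. They have exactly
two common neighbors, and these are adjacent. We will see that in a
4-connected graph it is safe to make such four nations meet at a point.
We then delete the two adjacencies that pass through the point, and
repeat.

Second, take a cycle $v_1\cdots v_{2k}$ with $k\ge4$, add all edges
$v_iv_{i+2}$, and join two more vertices $p,q$ to every $v_i$. This is
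the \emph{extended wheel}~\cite{BSW84,S10}. Every edge lies in at least
three triangles, so the chessboard rule cannot start. But suppose we
guess that $p,v_1,v_2,v_3$ meet in this order, and delete $pv_2$ and
$v_1v_3$. Now $v_2$ and $v_4$ have only the common neighbors $q$ and
$v_3$, and the rule runs all the way around the cycle. Our main lemma
says that, once small cuts are removed, every graph on which the rule
is stuck unravels in much the same way.

\subsection{Summary of Results}

The main theorem of~\cite{CGP99} is the following, with $O(n^3)$ in
place of $O(n^2)$.

\begin{theorem}\label{thm:main}
Given a marked graph $G$ with $n$ vertices, one can decide in $O(n^2)$
time whether $G$ has an atlas, and construct one if so. The atlas
constructed is well-formed when $G$ is 3-connected.
\end{theorem}

The original proof (see also~\cite{C99,CGP06}) eliminates seven kinds
of separators, and then treats 5-cliques and 4-cliques by further case
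analyses. Brandenburg~\cite{B19} simplified the algorithm by working
with 1-planar drawings and extended it to maps with holes, relying
on~\cite{CGP06} for correctness. He later reported errors
in~\cite{CGP06} and gave a corrected cubic algorithm, which also counts
drawings and uses fifteen kinds of separators~\cite{B23}. We know of
no earlier subcubic bound for the whole class, although the graphs
with $4n-8$ edges can be recognized in linear time~\cite{B18}.
Thorup's work~\cite{T98} concerns maps without our two restrictions.

Several of our tools are borrowed. The dual view of an atlas as a
triangulated 1-planar drawing appears in~\cite{CGP06,B19}. The
reductions at 2-cuts, 3-cuts, and induced 4-cycles come
from~\cite{CGP99}, and our chessboard rule is a local relative of the
separating edges and shrinkable segments found there. Replacing a
crossing by a vertex is standard. The dense chains that we meet in
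Section~\ref{sec:locked} include the extended wheels and the
two-stars of~\cite{B23}. The new ingredient is
Lemma~\ref{lem:main}, which lets us handle these chains without
classifying them. It replaces all the remaining separators and both
clique analyses.

We prove everything that we need about maps. Besides elementary plane
topology, we use only that a graph can be tested for planarity and
embedded in linear time~\cite{HT74,MM96}, and that depth-first search
finds all cut vertices in linear time~\cite{T72}.

Section~\ref{sec:frames} translates atlases into plane graphs, and
Section~\ref{sec:alg} states the algorithm. Sections~\ref{sec:progress}
and~\ref{sec:locked} prove it correct, and Section~\ref{sec:time}
bounds its running time.

\section{Frame Fundamentals}\label{sec:frames}

Among graphs with fewer than three vertices only $K_2$ has an atlas, so
let $n\ge3$. Plane graphs are drawn on the sphere. A \emph{$k$-cut}
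is a set of $k$ vertices whose deletion disconnects the graph.

\subsection{A Characterization}

\begin{definition}
A \emph{frame} of $G$ is a plane multigraph $P$ on $V(G)$ such that
every face is bounded by a cycle of length three or four, two vertices
are adjacent in $G$ exactly when they lie on a common face, and every
marked edge is an edge of $P$. A face bounded by a 4-cycle $uxvy$ is a
\emph{kite}, written $(u,x,v,y)$. Its \emph{diagonals} are $uv$ and
$xy$.
\end{definition}

\begin{lemma}\label{lem:dual}
$G$ has an atlas if and only if it has a frame.
\end{lemma}

\begin{proof}
No face of a frame visits a vertex twice. Hence the closed faces of
its dual are discs, and they form an atlas.

Conversely, take an atlas, and call a point a \emph{corner} if it lies
in at least three nations. Three nations share at most two points,
since $K_{3,3}$ is not planar, so there are finitely many corners.
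Every boundary point of a nation lies in another nation. A boundary
arc without corners is therefore partitioned into finitely many
relatively closed sets by the other nations, and so it lies in just one
of them. Each nation has at least two corners, or else it and one
other nation would cover the sphere. Thus the boundaries form a finite
plane multigraph whose vertices are the corners and whose faces are the
nations. Each nation occurs at most once around a corner, so the dual
is a frame.
\end{proof}

From now on we look for a frame. Frames make cuts easy to see.

\begin{lemma}\label{lem:sep}
Let $P$ be a frame of $G$, and let $S\subseteq V(G)$. Two vertices
outside $S$ are in the same component of $G-S$ if and only if they are
in the same face of $P[S]$.
\end{lemma}

\begin{proof}
Adjacent vertices of $G-S$ are joined through a face of $P$, avoiding
$P[S]$. Conversely, let $A$ be a component of $G-S$. The vertices of
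$A$, with all edges and faces of $P$ incident to them, form an open set
whose boundary lies in $P[S]$. This set contains every face of $P[S]$
that it meets, and its only vertices are those of $A$.
\end{proof}

In particular, a graph with a frame is 2-connected. Two parallel edges
of $P$ have vertices on both sides, because no face has length two.
Hence $G$ has a 2-cut exactly when $P$ has parallel edges.

\subsection{Tight Frames}

We draw $G$ by adding to $P$ the two diagonals inside each kite. The
frame is \emph{well-formed} if each edge of $G$ is drawn exactly once;
its dual atlas is then well-formed too. It is \emph{tight} if, in
addition, every triangle of $P$ bounds a face.

\begin{lemma}\label{lem:tight}
If $G$ has a frame and no 2-cut, then it has a well-formed frame.
A well-formed frame is tight if and only if $G$ has no 3-cut.
\end{lemma}

\begin{proof}
Take a frame with the fewest kites; it has no parallel edges. If a
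diagonal of some kite were also drawn elsewhere, we could add the other
diagonal to $P$ and get a frame with fewer kites. This proves the first
statement. For the second, Lemma~\ref{lem:sep} shows that the 3-cuts
are the triangles of $P$ with vertices on both sides.
\end{proof}

So if one frame of $G$ is tight, all its well-formed frames are. Call
a vertex a \emph{hub} if its neighborhood induces a 4-cycle.

\begin{fact}\label{fac:faces}
Let $P$ be a well-formed frame with $n\ge4$.
\begin{enumerate}
\item Two faces share at most two vertices.
\item Deleting a hub from $P$ leaves a face bounded by the 4-cycle on
its neighbors.
\end{enumerate}
\end{fact}

\begin{proof}
Two vertices shared by two faces must form a side of both, since their
edge is drawn once. Three shared vertices would make both faces
triangles with the same boundary, giving $n=3$. A hub is in no
4-clique, and hence on no kite, so it is surrounded by four triangles.
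\end{proof}

\section{Finding a Frame}\label{sec:alg}

We can check a proposed frame in $O(n^2)$ time, and we can stop a
computation that fails or overruns its time bound. As
in~\cite{CGP99}, it therefore suffices to find a frame under the
following promise.

\begin{assume}\label{ass:frame}
The input graph has a frame.
\end{assume}

\subsection{Definitions}

\begin{definition}
A \emph{candidate} is a list $(u,x,v,y)$ of four pairwise adjacent
vertices with $uv$ and $xy$ unmarked. To \emph{uncross} it, delete
$uv$ and $xy$, and add a new hub adjacent to $u,x,v,y$. The candidate
is \emph{safe} if $u$ and $v$ are the only common neighbors of $x$
and~$y$. To \emph{peel} a graph, uncross safe candidates, in any
order, until there are none.
\end{definition}

A new hub never lies in a 4-clique, so later uncrossings do not involve
it. Thus each uncrossing deletes two of the original edges, and peeling
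terminates.

\begin{definition}
An induced 4-cycle $C$ is \emph{wide} if $G-C$ is disconnected and each
of its components has at least two vertices.

Let $S$ be a 2-cut, a 3-cut, or a wide 4-cycle. Let $A$ be a component
of $G-S$, and let $B$ consist of the other vertices of $G-S$. To
\emph{split} $G$ at $S$, replace it by the \emph{pieces} $G[A\cup S]$
and $G[B\cup S]$, keeping their marks. If $|S|\le3$, mark the edges
within $S$. If $|S|=4$, add to each piece a new hub adjacent to $S$.
\end{definition}

\subsection{The Algorithm}

Each step is applied to every graph produced by the step before.

\begin{enumerate}
\item Split at 2-cuts until there are none.
\item Split at 3-cuts until there are none. For each piece with at most
five vertices, find a well-formed frame by inspection, and set the piece
aside.
\item Peel.
\item Split at wide 4-cycles until there are none.
\item If the graph is a planar triangulation, take an embedding as its
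frame. Otherwise, consider each list of six distinct vertices such that
$(u,x,v,y)$ and $(u,x,w,z)$ are candidates and $vw$ and $yz$ are edges.
In a fresh copy of the graph, uncross both candidates and peel. As soon
as one of these trials yields a planar triangulation, embed it and
delete the hubs added in that trial.
\end{enumerate}
Finally, undo the splits and uncrossings of Steps 1--4 in reverse order,
assembling a frame of the input as described in the next section.

\section{Making Progress}\label{sec:progress}

We show that Steps 1--4 preserve Assumption~\ref{ass:frame}, and that
they can be undone.

\subsection{Small Cuts}

\begin{lemma}\label{lem:small}
Suppose that $G$ has a frame, and that $S$ is a smallest cut, with
$|S|\le3$. Then $S$ is a clique, both pieces have frames, and any
frames of the pieces can be glued into a frame of $G$. If $|S|=3$ and
the two frames are well-formed, so is the result.
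\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep}. If $|S|=2$, the face of $P[S]$ containing
$A$ is bounded by two parallel edges. If $|S|=3$, then $P$ is simple,
so $P[S]$ is a triangle and $B$ is connected as well. Either way, a
cycle on $S$ separates $A$ from $B$. Cut the sphere along it, and close
each disc by identifying the two edges or by adding a triangular face.
This gives frames of the pieces.

Conversely, take a frame of each piece. If $|S|=2$, slit it open along
the marked edge. If $|S|=3$, the marked triangle has all of the
connected set $A$ (or $B$) on one side; discard the other side. Glue
the two resulting discs along their boundaries. When $|S|=3$, this
duplicates no edge.
\end{proof}

Since $S$ is a clique, every cut of a piece is also a cut of $G$. So
Step~2 creates no 2-cuts, and by Lemma~\ref{lem:tight} the graphs that
reach Step~3 satisfy the following.

\begin{assume}\label{ass:tight}
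$G$ has a tight frame and at least six vertices.
\end{assume}

\subsection{Safe Candidates}

\begin{lemma}\label{lem:uncross}
Let $G'$ be obtained from $G$ by uncrossing a candidate $K$.
\begin{enumerate}
\item Deleting the new hub from any well-formed frame of $G'$ gives a
well-formed frame of $G$ in which $K$ is a kite. (This holds for every
graph $G$.)
\item If $K$ is a kite of a tight frame of $G$, then inserting the hub
into it gives a tight frame of $G'$.
\item If $K$ is safe, then it is a kite of some tight frame of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from Fact~\ref{fac:faces}(2). For Statement 2, the
diagonals of $K$ are drawn nowhere else, and the only new triangles are
the four faces at the hub.

For Statement 3, let $K=(u,x,v,y)$, and let $P$ be a tight frame. If
$xy$ is a diagonal, its kite can only be $K$. Otherwise $xy\in P$, and
by Fact~\ref{fac:faces}(1) its two faces are the triangles $uxy$ and
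$vxy$. Then $uv\notin P$, or else $P$ would contain a $K_4$ whose four
triangles are faces, giving $n=4$. So $uv$ is a diagonal of some kite.
Add the other diagonal of that kite to $P$, and delete the unmarked edge
$xy$ from $P$. Now $K$ is a kite, and every edge is still drawn once.
The new frame is tight by Lemma~\ref{lem:tight}.
\end{proof}

Thus peeling preserves Assumption~\ref{ass:tight}.

\subsection{Wide 4-Cycles}

\begin{lemma}\label{lem:wide}
If $C$ is a wide 4-cycle, then $G-C$ has exactly two components, both
pieces have tight frames, and any well-formed frames of the pieces can
be glued into one of $G$. If $G$ has no safe candidate, then neither
piece has one.
\end{lemma}

\begin{proof}
Let $P$ be a tight frame. By Lemma~\ref{lem:sep}, $C$ is a cycle of
$P$ whose two sides hold the two components. Replace one side by a hub.
Since $C$ has no chord, this gives a tight frame of a piece.
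Conversely, delete the new hub from a well-formed frame of each piece,
remove the face given by Fact~\ref{fac:faces}(2), and glue along $C$.

Suppose $(u,x,v,y)$ is safe in a piece. It does not contain the new
hub. Also $x$ and $y$ are not both on $C$, or the hub would be a third
common neighbor. So they have the same common neighbors in $G$, and the
candidate is safe there.
\end{proof}

The pieces have at least seven vertices. Hence the graphs that reach
Step~5 satisfy Assumption~\ref{ass:tight} and also the following.

\begin{assume}\label{ass:stuck}
$G$ has no safe candidate and no wide 4-cycle.
\end{assume}

\section{Removing the Last Kites}\label{sec:locked}

Fix any tight frame $P$, with its drawing of $G$. Two edges cross only
if they are the diagonals of a kite. In particular, the edges of $P$
are uncrossed, and every triangle of $G$ is a simple closed curve.

\begin{definition}
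For a set $\cS$ of kites, let $G_\cS$ consist of $P$ and the diagonals
of the kites in $\cS$. An \emph{anchor} of a diagonal $uv$ of $K\in\cS$
is a vertex not on $K$ that is adjacent in $G_\cS$ to both $u$ and~$v$.
The set $\cS$ is \emph{locked} if both diagonals of each of its kites
have anchors.

Two kites $(u,x,v,y)$ and $(u,x,w,z)$ of $\cS$ with a common side $ux$
are \emph{linked} if $vw$ and $yz$ are edges of $G_\cS$. We call these
edges \emph{braces}. The two 4-cliques and the two braces form a
\emph{link}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,
 every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt}]
\node (y) at (0,1.2) {$y$}; \node (u) at (1.4,1.2) {$u$};
\node (z) at (2.8,1.2) {$z$}; \node (v) at (0,0) {$v$};
\node (x) at (1.4,0) {$x$}; \node (w) at (2.8,0) {$w$};
\draw[very thick] (y)--(u)--(z)--(w)--(x)--(v)--(y) (u)--(x);
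\draw (u)--(v) (x)--(y) (u)--(w) (x)--(z);
\draw[dashed] (y) to[bend left=40] (z);
\draw[dashed] (v) to[bend right=40] (w);
\end{tikzpicture}
\caption{A link. Bold edges are in $P$. The dashed braces may or may
not be.}\label{fig:link}
\end{figure}

A link has six vertices, thirteen edges, and minimum degree four
(Figure~\ref{fig:link}). Since $G$ has no safe candidate, \emph{the set
of all kites is locked}. Our goal is to show that there is hardly any
other locked set.

\subsection{Finding Links}

In this subsection $\cS$ is any locked set, and anchors and links refer
to $\cS$. Everything follows from one observation.

\begin{lemma}\label{lem:cross}
Let $K=(u,x,v,y)\in\cS$, and let $w$ be an anchor of $uv$.
\begin{enumerate}
\item If $xy$ has an anchor $z\ne w$, then $uw$ or $vw$ is a diagonal of
a kite linked to $K$.
\item If $uw,vw\in P$, then $w$ is the unique anchor of $xy$.
\end{enumerate}
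\end{lemma}

\begin{proof}
The triangles $uvw$ and $xyz$ have no common vertex, and they cross
once inside $K$. So they cross again, and by symmetry we may suppose
that $uw$ crosses $xz$. Then $(u,x,w,z)$ is a kite of $\cS$, linked to
$K$ by the braces $vw$ and $yz$. Statement 2 follows, because $xy$ has
some anchor.
\end{proof}

\begin{lemma}\label{lem:start}
If $\cS$ is nonempty, then it has a link.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}(1), it suffices to find a kite of $\cS$ whose
diagonals have distinct anchors. Take $K=(u,x,v,y)\in\cS$; we may
suppose that one vertex $w$ anchors both diagonals. If all four edges
from $w$ to $K$ were in $P$, then $K$ and four triangular faces would
cover the sphere, giving $n=5$. So one of them, say $uw$, is a diagonal
of some $K'\in\cS$. Since $uv$ and $xy$ are drawn only in $K$, the kite
$K'$ omits $v$ and at least one of $x,y$. Hence $uw$ has two anchors,
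and one of them differs from an anchor of the other diagonal of $K'$.
\end{proof}

\begin{lemma}\label{lem:brace}
Let $K$ and $K'$ be linked. If one of their braces is not in $P$, then
it is a diagonal of a kite linked to $K$ or to $K'$.
\end{lemma}

\begin{proof}
Use the names in Figure~\ref{fig:link}. By symmetry the brace is $vw$,
a diagonal of $L=(v,p,w,q)\in\cS$. Since $uv$ is drawn only in $K$, the
vertex $u$ is not on $L$, and so it anchors $vw$. It suffices to find
an anchor of $pq$ other than $u$. Indeed, by Lemma~\ref{lem:cross}(1),
$L$ is then linked to the kite of $uv$ or of $uw$, that is, to $K$
or~$K'$.

If $x$ is not on $L$, then $x$ anchors $pq$ by Lemma~\ref{lem:cross}(2).
So let $p=x$. The diagonal $xq$ has an anchor, and we may suppose that
it is $u$. Note that $q\ne y,z$, since $xy$ and $xz$ are diagonals of
$K$ and $K'$; so $q$ is not a vertex of the link.

The kites $K$ and $K'$ lie on one side of the triangle $uyz$, and they
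fill its angle at $u$ on that side. The vertex $q$ is on this side too,
because $vq$ is uncrossed. But the edge $uq$ leaves $u$ on the other
side, so it must cross $yz$. Therefore $qy$ is a side of a kite, and
$y$ anchors $xq$.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $C$ be a 4-cycle of $P$ with vertices on both sides. If $C$ has a
chord in $G_\cS$, then it has both chords, and they are diagonals of
two linked kites on opposite sides of $C$.
\end{lemma}

\begin{proof}
Let $C=abcd$ have the chord $ac$. If $ac\in P$, the two faces $abc$ and
$acd$ would fill one side of $C$. So $ac$ is a diagonal of some
$K\in\cS$. As $C$ does not bound a face, $K$ omits one of $b,d$,
say~$b$. By Lemma~\ref{lem:cross}(2), $b$ is the unique anchor of the
other diagonal of $K$. The same would hold for $d$ if $K$ omitted $d$.
Hence $K=(a,d,c,p)$ for some $p$ not on $C$, and $bp,bd\in G_\cS$.

Now apply this argument to the chord $bd$. After exchanging $a$ and $c$
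if necessary, we get a kite $K'=(a,d,q,b)\in\cS$ with $cq\in G_\cS$.
The kites $K$ and $K'$ are the two faces at $ad$, and they are linked by
the braces $cq$ and $pb$.
\end{proof}

\subsection{Counting Faces}

\begin{lemma}\label{lem:main}
A nonempty locked set $\cS$ omits at most one kite of $P$.
\end{lemma}

\begin{proof}
We grow a graph $H\subseteq G_\cS$. Start with a link of $\cS$
(Lemma~\ref{lem:start}). As long as some link of $\cS$ has at least
five vertices in $H$ and is not contained in $H$, add it to $H$. Each
new vertex brings at least four new edges. So if the final graph has
$h$ vertices and $e$ edges, then
\[
e\ \ge\ 13+4(h-6)\ =\ 4h-11 .
\]

Let $\cT\subseteq\cS$ be the set of kites of the links contained in $H$.
Every edge of $H$ outside $P$ is a diagonal of a kite in $\cT$. This
needs checking only for braces, and the link supplied by
Lemma~\ref{lem:brace} has five vertices in $H$: those of $K$ or $K'$,
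and the other end of the brace.

Thus $H_0=H\cap P$ has $e_0=e-2|\cT|$ edges. It is a connected simple
plane graph of minimum degree at least two, and the kites of $\cT$ are
among its faces. Give a face of length $\ell$ the weight $3\ell-8$.
By Euler's formula the total weight is
\[
6e_0-8(2-h+e_0)\ =\ 8h-16-2e+4|\cT|\ \le\ 6+4|\cT| .
\]
The kites of $\cT$ weigh four each, so the other faces weigh at most six
in all. Lengths $3,4,5,\ldots$ have weights $1,4,7,\ldots$. Hence the
other faces are all triangles, except possibly one face $F$ bounded by a
4-cycle $C$. The triangles are faces of $P$, because $P$ is tight.
Consequently \emph{every kite of $P$ not in $\cT$ lies within $F$}.

If $F$ does not exist, or has no vertex inside, then we are done.
Otherwise $C$ has vertices on both sides, since $h\ge6$. We show that
then $F$ contains no kite.

First, $C$ has no chord in $G_\cS$. Otherwise Lemma~\ref{lem:chord}
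gives a link of $\cS$ with one kite within $F$ and one outside. The
latter is in $\cT$, and together with $C$ it supplies five vertices of
the link that are in $H$. So the link is contained in $H$, and its kite
within $F$ is a face of $H_0$. This is impossible, as $F$ has a vertex
inside.

Next, $C$ has no chord in $G$. Otherwise Lemma~\ref{lem:chord}, applied
to the locked set of all kites, gives a chord that is a diagonal of a
kite outside $F$. That kite is in $\cT$, so the chord is in $G_\cS$.

Thus $C$ is an induced 4-cycle, and by Lemma~\ref{lem:sep} its two sides
hold the components of $G-C$. At least two vertices lie outside
$F\cup C$, and $C$ is not wide, so exactly one lies inside $F$. A kite
within $F$ would then have three pairwise adjacent vertices on $C$,
which is impossible.
\end{proof}

\begin{corollary}\label{cor:guess}
Step 5 finds a well-formed frame of $G$.
\end{corollary}

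\begin{proof}
An embedding of a planar triangulation is a well-formed frame of it. So
by Lemma~\ref{lem:uncross}(1), any successful trial gives a well-formed
frame of $G$. It remains to find a successful trial when $G$ is not
itself a planar triangulation.

In that case a tight frame of $G$ has a kite, and hence two linked
kites by Lemma~\ref{lem:start}. Consider the trial that uncrosses these
two and then peels. By Lemma~\ref{lem:uncross}(2) and~(3), it ends with
a graph $G'$ that has a tight frame $P'$. Deleting the new hubs from
$P'$ gives a well-formed, and hence tight, frame $P$ of $G$. The kites
of $P'$ form a set $\cS$ of kites of $P$, which omits at least two.

We claim that $\cS$ is locked. Since $G'$ has no safe candidate, the
ends of each diagonal of a kite $K\in\cS$ have a common neighbor in $G'$
that is not on $K$. This neighbor is not a new hub, since $K$ is the
only face of $P$ containing both ends. But $G'$ without the new hubs is
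exactly $G_\cS$, so the neighbor is an anchor.

By Lemma~\ref{lem:main}, $\cS$ is empty. Thus $G'=P'$ is a planar
triangulation.
\end{proof}

\section{Time Analysis}\label{sec:time}

We show that each step, given a graph with $n$ vertices, takes $O(n^2)$
time and produces graphs of total size $O(n)$. This suffices, as there
are only five steps.

A graph with a frame is the union of two planar graphs: put the two
diagonals of each kite in different copies of $P$. Hence every subgraph
has a vertex of degree at most 11, and we can order the vertices so that
each has at most 11 later neighbors. We put each new hub at the front
of the order. With this order we can test adjacency in constant time,
and list the $O(n)$ triangles in linear time (compare~\cite{CN85}).

\paragraph{Splitting.}
A split of a graph with $n$ vertices gives pieces with $n_1+n_2=n+c$ and
$n_1,n_2>c$, where $c=2,3,6$ in Steps 1, 2, 4 respectively. So within a
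step, the sum of $n_i-c$ over all pieces is constant. It follows that
there are $O(n)$ splits, and that the pieces always have total size
$O(n)$.

Given a vertex $v$, we can search all current pieces in $O(n)$ time for
a cut of the required kind whose earliest vertex is $v$. In Steps 1
and~2 the cut is a clique, so there are $O(1)$ possibilities in each
piece. In Step~4 there are $O(1)$ possibilities for the two neighbors
$a,b$ of $v$ on the cycle. The fourth vertex is a cut vertex of the
connected graph left by deleting $a,v,b$, and one depth-first search
finds all such vertices, with the sizes of the components they separate.

We give each vertex one turn, new hubs included, searching and splitting
until its search fails. No vertex needs a second turn, because a cut of
the required kind in a piece, if it avoids the new hub, is also such a
cut in the graph that was split. We noted this after
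Lemma~\ref{lem:small} for Steps 1 and~2. In Step~4 it holds because the
piece arises by contracting the other component to the hub. So there
are $O(n)$ searches, taking $O(n^2)$ time.

\paragraph{Peeling.}
Keep for each edge a linked list of the triangles containing it. Test
an edge $xy$ for a safe candidate $(u,x,v,y)$ at the start, and again
whenever its list changes; each test takes constant time. There are
$O(n)$ uncrossings, and each creates four triangles. So only $O(n)$
triangles are ever inserted or deleted, and peeling takes $O(n)$ time.

\paragraph{Guessing.}
In a graph with a tight frame, any three vertices $a,b,c$ have at most
eight common neighbors. Indeed, two edges from $\{a,b,c\}$ to these
neighbors can cross only in a kite having $ab$, $bc$, or $ca$ as a side,
and there are at most six such kites. After discarding one neighbor for
each crossing, at most two remain, since $K_{3,3}$ is not planar.

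In a list tried by Step~5, $uxv$ is a triangle, $y$ and $w$ are common
neighbors of $u,x,v$, and $z$ is a common neighbor of $u,x,w$. So there
are $O(n)$ lists, and we can find them in $O(n^2)$ time. Each trial
consists of a peeling and a planarity test, and takes $O(n)$ time.

\medskip
Finally, each of the $O(n)$ splits and uncrossings is undone in $O(n)$
time, and we output the dual of the resulting frame. If the input is
3-connected, then Step~1 does nothing, and the frame is well-formed by
Lemmas~\ref{lem:small}--\ref{lem:wide} and Corollary~\ref{cor:guess}.
This proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The exception in Lemma~\ref{lem:main} is needed: if $P$ is the cube,
then any five of its six kites form a locked set. This is why Step~5
guesses a pair of kites.

Only the search for cuts and the number of trials stand in the way of a
faster decision procedure, and it would be interesting to reach linear
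time. We have not treated maps with holes, where Lemma~\ref{lem:sep}
has no direct counterpart. Nor do we know whether there is a comparable
rule for peeling hole-free maps in which five or more nations may meet.

\end{document}
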